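# A Short Proof for Weighted Matrix Completion and Recovery with Prior Subspace Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** A low-rank matrix can be completed from random entries by minimizing a nuclear norm weighted with estimates of its column and row spaces. Eftekhari, Yang, and Wakin bounded the number of entries required in terms of the accuracy of these estimates. We give a short proof of their theorem in its general form, with leveraged sampling, noise, and approximately low rank, and under weaker hypotheses. The only non-elementary input is the matrix Bernstein inequality. Their companion theorem on matrix recovery follows in a few lines. We also show that a square root in their statement for uniform sampling must be deleted.

## I. Introduction

Matrix completion asks for a matrix $M\in\mathbb R^{n\times n}$ of rank $r$, given each of its entries independently with probability $p$. If $M$ has coherence $\eta$, nuclear norm minimization succeeds with high probability once $p\gtrsim \eta r\log^2 n/n$ [2]–[5]. Throughout, $\lesssim$ and $\gtrsim$ hide universal constants.

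### A. Incorporating Prior Knowledge

Suppose that $r$-dimensional estimates $\widetilde{\mathrm U},\widetilde{\mathrm V}$ of the column and row spaces are available. For weights $\lambda,\rho\in(0,1]$, put

$$
A=\lambda P_{\widetilde{\mathrm U}}+P_{\widetilde{\mathrm U}^\perp},\qquad B=\rho P_{\widetilde{\mathrm V}}+P_{\widetilde{\mathrm V}^\perp},\qquad f(X)=\|AXB\|_*,
$$

where $P_{\mathrm S}$ is the orthogonal projection onto $\mathrm S$. Eftekhari, Yang, and Wakin [1] showed that minimizing $f$ saves a logarithm in the bound above when the estimates are accurate.

Their proof builds bases adapted to the principal angles, triangularizes $A$ and $B$ in these bases, and computes with $3\times3$ block matrices. It then constructs a dual certificate from four concentration lemmas quoted from [6].

### B. Simplified Main Result

For weights suited to the accuracy of the estimates, we prove that minimizing $f$ recovers $M$ with high probability when

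$$
p\gtrsim \max[\log(\alpha n),1]\cdot\frac{(\eta+\tau^2\breve\eta)\,r\log n}{n}.
$$

Here $\alpha,\tau\le1$ are small when the angles and weights are small, and $\breve\eta$ is the coherence of the true and estimated spaces taken together. Two observations make the proof short.

1. *The weights only change the target of the certificate.* The map $Z\mapsto A^{-1}ZB^{-1}$ carries the normal space of the rank-$r$ matrices at $M$ onto the normal space at $AMB$. This gives the subgradients of $f$ at once, and every constant is found by applying $A$ or $B$ to one vector. No adapted bases or block matrices are needed.

2. *One norm controls the certificate.* Measure a matrix by its spectral norm and by its rows and columns *after projection onto the true subspaces*. This norm shrinks by a constant factor at each step of the construction. A single short estimate thus replaces three of the four quoted lemmas and the recursion that couples them.

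### C. Organization

Sections II and III contain the setup and the theorems, and Section IV discusses earlier work. Section V gives the one lemma shared by recovery and completion, which are analyzed in Sections VI and VII. Appendices A–C prove the three lemmas. Appendix D contains a counterexample and is not used in the proofs.

## II. Problem Statement

Let $n\ge2$ and $M=M_r+M_{r^+}$, where $M_r$ is a rank-$r$ truncation of $M$ with column space $\mathrm U$ and row space $\mathrm V$. For a linear map $\mathcal R$, we observe $Y=\mathcal R(M+E)$ with $\|\mathcal R(E)\|_F\le\varepsilon$. On vectors, $\|\cdot\|_F$ is the Euclidean norm. Let $\widehat M$ be any solution of

$$
\min_X f(X)\quad\text{subject to}\quad\|\mathcal R(X)-Y\|_F\le\varepsilon. \tag{1}
$$

In *matrix recovery*, $\mathcal R$ has the restricted isometry property: for some $\delta\in[0,1)$,

$$
(1-\delta)\|X\|_F\le\|\mathcal R(X)\|_F\le(1+\delta)\|X\|_F\quad\text{whenever }\operatorname{rank}X\le32r. \tag{2}
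$$

In *matrix completion*, each $(i,j)$ belongs to a random set $\Omega$ independently with probability $p_{ij}\in[l,h]\subset(0,1]$. The matrix $\mathcal R(X)$ has entries $X_{ij}/p_{ij}$ on $\Omega$ and zeros elsewhere. We write $\mathcal P_\Omega$ for the restriction to $\Omega$ without rescaling.

Set $\breve{\mathrm U}=\mathrm U+\widetilde{\mathrm U}$ and $\breve{\mathrm V}=\mathrm V+\widetilde{\mathrm V}$. The leverage scores of a subspace $\mathrm S$ are the numbers $n\|P_{\mathrm S}e_i\|^2/\dim\mathrm S$. Those of $\mathrm U,\mathrm V,\breve{\mathrm U},\breve{\mathrm V}$ are denoted by $\mu_i,\nu_j,\breve\mu_i,\breve\nu_j$. The coherences are $\eta=\max_{i,j}[\mu_i,\nu_j]$ and $\breve\eta=\max_{i,j}[\breve\mu_i,\breve\nu_j]$.

Let $u$ be the largest principal angle between $\mathrm U$ and $\widetilde{\mathrm U}$, and let $v$ be that between $\mathrm V$ and $\widetilde{\mathrm V}$. Define

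$$
d_L=\sqrt{\lambda^2\cos^2u+\sin^2u},\qquad a_L=\frac{\sqrt{\lambda^4\cos^2u+\sin^2u}}{d_L},\qquad b_L=\frac{\sqrt{1-\lambda^2}\,\sin u}{d_L},
$$

and define $d_R,a_R,b_R$ in the same way from $\rho$ and $v$. All six numbers lie in $[0,1]$. Finally, set

$$
\alpha=a_La_R,\qquad \tau=\max[a_Ld_R,\,a_Rd_L],\qquad b=\max[b_L,b_R].
$$

## III. Main Results

We start with recovery, which is treated in Section VI.

**Theorem 1 (Weighted matrix recovery).** *If (2) holds and $\frac{1+\delta}{1-\delta}\,\alpha\le\sqrt7$, then*

$$
\|\widehat M-M\|_F\lesssim\frac1{1-\delta}\left(\frac{\|M_{r^+}\|_*}{\sqrt r}+\varepsilon\right).
$$

**Remark 1 (Connection to the original recovery theorem).** The hypothesis of [1, Theorem 1] implies $\frac{1+\delta}{1-\delta}(a_L+a_R)\le0.9\sqrt{30}$. This implies ours, because $\alpha\le(a_L+a_R)/2$ and $0.45\sqrt{30}<\sqrt7$. The factor $1/(1-\delta)$ also arises in [1], where it is absorbed into the constant.

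The main theorem concerns completion and is proved in Section VII.

**Theorem 2 (Weighted matrix completion).** *There is a universal constant $C$ with the following property. Suppose that $b\le1/2$ and that, for all $i,j$,*

$$
p_{ij}\ge C\max[\log(\alpha n),1]\cdot\frac{r\log n}{n}\cdot\big(\mu_i+\nu_j+\tau^2(\breve\mu_i+\breve\nu_j)\big). \tag{3}
$$

*Then, with probability at least $1-n^{-20}$,*

$$
\|\widehat M-M\|_F\lesssim\frac{\|M_{r^+}\|_*+\varepsilon h\sqrt n}{\sqrt l}. \tag{4}
$$

**Remark 2 (Connection to the original completion theorem).** The general result of [1] is its Theorem 11, on leveraged sampling. With

$$
\beta=\Big(\frac{d_L}{d_R}+\frac{d_R}{d_L}\Big)(a_Ld_L+a_Rd_R),
$$

that theorem assumes that $b_L+b_R\le1/12$, that $1/l$ is polynomially bounded in $n$, and that

$$
p_{ij}\gtrsim\max[\log(\alpha n),1]\,\frac{(\mu_i+\nu_j)r\log n}{n}\,\max\Big[\beta\Big(1+\max_k\frac{\breve\mu_k}{\mu_k}+\max_k\frac{\breve\nu_k}{\nu_k}\Big),1\Big].
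$$

Since $\tau^2\le\tau\le\beta$, this implies (3). Its error bound is $\sqrt{h/l}$ times (4), and its failure probability is $o(n^{-19})$. Theorem 2 therefore contains it, without the polynomial bound on $1/l$.

**Remark 3 (Uniform sampling, and a correction).** If $p_{ij}=p$, the right side of (4) is $\|M_{r^+}\|_*/\sqrt p+\varepsilon\sqrt{pn}$, and (3) follows from

$$
p\gtrsim\max[\log(\alpha n),1]\cdot\frac{\eta r\log n}{n}\cdot\max\Big[\beta\Big(1+\frac{\breve\eta}{\eta}\Big),1\Big]. \tag{5}
$$

This is [1, Theorem 2], except that $\sqrt{\breve\eta/\eta}$ is printed there in place of $\breve\eta/\eta$. The root does not appear in [1, Theorem 11], from which that statement is deduced. **With the root the statement is false**, as Appendix D shows.

The printed version does follow from Theorem 2 whenever $\tau^2\breve\eta\lesssim\eta$. This covers the case emphasized in [1], where $u=v=\theta$, $0<\sin\theta\le1/n$, and $\lambda=\rho=\sqrt{\tan\theta}$. There $\alpha,\tau\le2/n$ and $b^2\le1/n$, so $p\gtrsim\eta r\log n/n$ suffices.

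## IV. Related Work

The objective $f$ and the substitution $X\mapsto AXB$ are due to Aravkin et al. [7]. After [1], the choice and number of weights were studied in [8]–[10], and other programs that use prior subspaces were analyzed in [11], [12]. We know of no earlier short proof of the theorems of [1].

The outline of our completion proof is classical. Dual certificates and near-isometry on the tangent space come from Candès and Recht [2]. The golfing construction of an inexact certificate, analyzed with Bernstein's inequality, is due to Gross [3]; see also Recht [4]. Noise is handled as in Candès and Plan [13].

Chen [5] brought row and column norms into golfing, and Chen et al. [6] weighted them by leverage scores. Our norm (10) modifies theirs by projecting the rows and columns and including the spectral norm. Entrywise bounds then follow from Cauchy–Schwarz, a step familiar from entrywise analyses such as [14].

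The block splitting in Section VI is that of [15], [16]. Merging the true and estimated supports is in the spirit of modified compressive sensing [17].

For the *unweighted* program, Hariri [18] and Yan et al. [19] recently reached the optimal rate $p\gtrsim\eta r\log n/n$, improving on [14]. The first proof uses trace moments and cumulants. The second uses U-statistics and a noncommutative Rosenthal inequality, iterated in a norm that combines rows, columns, and entries. Prior knowledge is thus no longer needed to save the logarithm.

Those theorems do not cover Program (1), which can fail where the unweighted program succeeds (Appendix D). Our argument is more elementary than theirs, and it retains the factor $\max[\log(\alpha n),1]$ of [1].

## V. Commons

Let $\mathrm T$ be the tangent space at $M_r$, so that

$$
\mathcal P_{\mathrm T^\perp}Z=P_{\mathrm U^\perp}ZP_{\mathrm V^\perp},\qquad \mathcal P_{\mathrm T}Z=P_{\mathrm U}Z+ZP_{\mathrm V}-P_{\mathrm U}ZP_{\mathrm V}.
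$$

The weights enter through the next lemma, proved in Appendix A.

**Lemma 3 (Subgradient).** *There is a rank-$r$ matrix $G=P_{\breve{\mathrm U}}GP_{\breve{\mathrm V}}$ with $\|G\|\le\alpha$ and $\|GP_{\mathrm V}\|,\|P_{\mathrm U}G\|\le\tau$ such that, for every $H$,*

$$
f(M_r+H)-f(M_r)\ge\langle G,H\rangle+\|P_{\breve{\mathrm U}^\perp}HP_{\breve{\mathrm V}^\perp}\|_*, \tag{6}
$$

$$
f(M_r+H)-f(M_r)\ge\langle\mathcal P_{\mathrm T}G,H\rangle+(1-2b^2)\|\mathcal P_{\mathrm T^\perp}H\|_*. \tag{7}
$$

In Sections VI and VII, $H=\widehat M-M$. Both $M$ and $\widehat M$ are feasible, $f(\widehat M)\le f(M)$, and $f$ is a norm dominated by $\|\cdot\|_*$. The triangle inequality gives

$$
\|\mathcal R(H)\|_F\le2\varepsilon,\qquad f(M_r+H)-f(M_r)\le2\|M_{r^+}\|_*. \tag{8}
$$

## VI. Analysis for Matrix Recovery

Put $H'=P_{\breve{\mathrm U}^\perp}HP_{\breve{\mathrm V}^\perp}$ and $H_0=H-H'$. Then $\operatorname{rank}H_0\le4r$ and $\langle G,H\rangle=\langle G,H_0\rangle$. By (6) and (8),

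$$
\|H'\|_*\le\alpha\sqrt r\,\|H_0\|_F+2\|M_{r^+}\|_*.
$$

Split the SVD of $H'$, in decreasing order, into blocks $H_1,H_2,\dots$ of $28r$ singular values each, the last possibly shorter. Then $\|H_{k+1}\|_F\le\|H_k\|_*/\sqrt{28r}$. Let $t=\|H_0+H_1\|_F$, which is at least $\|H_0\|_F$ by orthogonality. We obtain

$$
s:=\sum_{k\ge2}\|H_k\|_F\le\frac{\|H'\|_*}{\sqrt{28r}}\le\frac{\alpha t}{2\sqrt7}+\frac{\|M_{r^+}\|_*}{\sqrt{7r}}.
$$

Since $\operatorname{rank}(H_0+H_1)\le32r$, (2), (8), and the hypothesis on $\alpha$ give

$$
(1-\delta)t\le2\varepsilon+(1+\delta)s\le2\varepsilon+\frac{1-\delta}{2}\,t+\frac{\|M_{r^+}\|_*}{\sqrt r}.
$$

This bounds $t$ and hence $s$. Theorem 1 follows from $\|H\|_F\le t+s$. ∎

## VII. Analysis for Matrix Completion

### A. Leverage Scores

Let $c=4\cdot10^4$, and let $K$ be the least positive integer with $8^K\ge18\alpha n$. Then $K\le n$ and $K\lesssim\max[\log(\alpha n),1]$. Set

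$$
x_i=\max\big[\|P_{\mathrm U}e_i\|,\ \tau\|P_{\breve{\mathrm U}}e_i\|\big],\qquad y_j=\max\big[\|P_{\mathrm V}e_j\|,\ \tau\|P_{\breve{\mathrm V}}e_j\|\big],\qquad\sigma_{ij}=x_i^2+y_j^2.
$$

As $\breve{\mathrm U}$ and $\breve{\mathrm V}$ have dimension at most $2r$, condition (3) with $C$ large gives

$$
p_{ij}> cK\sigma_{ij}\log n. \tag{9}
$$

If some $x_i$ or $y_j$ vanishes, replace it by a positive number small enough to preserve (9). Define the norm

$$
N(D)=\max\Big[\|D\|,\ \max_i\frac{\|e_i^*DP_{\mathrm V}\|}{x_i},\ \max_j\frac{\|P_{\mathrm U}De_j\|}{y_j}\Big]. \tag{10}
$$

Lemma 3 gives $\|e_i^*GP_{\mathrm V}\|\le\tau\|P_{\breve{\mathrm U}}e_i\|\le x_i$, and likewise for columns. Hence $N(G)\le1$.

### B. Measurement Operator

The next lemma, proved in Appendix B, describes one batch of samples.

**Lemma 4 (One batch).** *Let $\Gamma$ contain each $(i,j)$ independently with probability $q_{ij}\ge c\sigma_{ij}\log n$. Let $\mathcal E$ multiply the $(i,j)$ entry of a matrix by $\xi_{ij}=1-\mathbf 1_{(i,j)\in\Gamma}/q_{ij}$. Fix a matrix $D$. Each of the following fails with probability at most $n^{-23}$:*

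*(a) $N(\mathcal E\mathcal P_{\mathrm T}D)\le N(D)/8$;*

*(b) $\|\mathcal P_{\mathrm T}\mathcal EZ\|_F\le\|Z\|_F/8$ for all $Z\in\mathrm T$;*

*(c) $\|\mathcal P_\Gamma Z\|_F^2\ge\frac12\max[\min_{i,j}q_{ij},\,1/n]\,\|Z\|_F^2$ for all $Z\in\mathrm T$.*

### C. Body of the Analysis

Iterating (a) and (b) produces the certificate; see Appendix C.

**Lemma 5 (Dual certificate).** *With probability at least $1-2n^{-22}$, some $\Lambda$ supported on $\Omega$ satisfies*

$$
\|\mathcal P_{\mathrm T}(G-\Lambda)\|_F\le\frac1{18\sqrt n},\qquad\|\mathcal P_{\mathrm T^\perp}\Lambda\|\le\frac17,\qquad\|\Lambda\|_F\le2\sqrt n.
$$

With probability at least $1-n^{-20}$, such a $\Lambda$ exists and Lemma 4(c) holds for $\Gamma=\Omega$. We work on this event.

Write $H^\perp=\mathcal P_{\mathrm T^\perp}H$, and note that $\|\mathcal P_\Omega H\|_F\le2h\varepsilon$ by (8). Insert

$$
\mathcal P_{\mathrm T}G=\Lambda+\mathcal P_{\mathrm T}(G-\Lambda)-\mathcal P_{\mathrm T^\perp}\Lambda
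$$

into (7). Since $1-2b^2-\frac17\ge\frac13$, (8) and Lemma 5 give

$$
\frac13\|H^\perp\|_*\le2\|M_{r^+}\|_*+4\varepsilon h\sqrt n+\frac{\|H\|_F}{18\sqrt n}. \tag{11}
$$

Put $l_*=\max[l,1/n]$. Lemma 4(c), applied to $\mathcal P_{\mathrm T}H=H-H^\perp$, gives $\|\mathcal P_{\mathrm T}H\|_F\le\sqrt{2/l_*}\,(2h\varepsilon+\|H^\perp\|_F)$. By (11),

$$
\|H\|_F\le\frac{3}{\sqrt{l_*}}\big(2h\varepsilon+\|H^\perp\|_*\big)\le\frac{18\|M_{r^+}\|_*+42\,\varepsilon h\sqrt n}{\sqrt{l_*}}+\frac{\|H\|_F}{2\sqrt{nl_*}}.
$$

The last term is at most $\|H\|_F/2$, and $l_*\ge l$. This proves Theorem 2. ∎

## Appendix A: Proof of Lemma 3

Take a thin SVD $AM_rB=\widehat U\widehat\Sigma\widehat V^*$ and set $G=A\widehat U\widehat V^*B$. The ranges of $\widehat U$ and $\widehat V$ are $A\mathrm U$ and $B\mathrm V$. Thus $G$ has column space $A^2\mathrm U\subseteq\breve{\mathrm U}$ and row space $B^2\mathrm V\subseteq\breve{\mathrm V}$.

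*Norms.* A unit vector $z\in\mathrm U$ makes an angle $\theta\le u$ with $\widetilde{\mathrm U}$, and

$$
\|Az\|^2=\lambda^2\cos^2\theta+\sin^2\theta,\qquad\|A^2z\|^2=\lambda^4\cos^2\theta+\sin^2\theta,
$$

$$
\|P_{\mathrm U^\perp}A^2z\|\le\|A^2z-\lambda^2z\|=(1-\lambda^2)\sin\theta.
$$

The quantity $d_L$ is nondecreasing in the angle, and so are $b_L^2=1-\lambda^2/d_L^2$ and $a_L^2=\lambda^2+b_L^2$. Every unit vector in the range of $\widehat U$ has the form $Az/\|Az\|$. Therefore

$$
\|AP_{\mathrm U}\|\le d_L,\qquad\|A\widehat U\|\le a_L,\qquad\|P_{\mathrm U^\perp}A\widehat U\|\le b_L.
$$

These bounds and their analogues for $B$ give the stated bounds on $G$, and also $\|\mathcal P_{\mathrm T^\perp}G\|\le b^2$.

*Subgradients.* Let $Z\in\mathrm T^\perp$, and suppose that $Z'=A^{-1}ZB^{-1}$ has $\|Z'\|\le1$. The columns of $Z'$ are orthogonal to $A\mathrm U$ and its rows to $B\mathrm V$, so $\|\widehat U\widehat V^*+Z'\|\le1$. By duality of the spectral and nuclear norms,

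$$
f(M_r+H)\ge\langle\widehat U\widehat V^*+Z',\,A(M_r+H)B\rangle=f(M_r)+\langle G+Z,H\rangle. \tag{12}
$$

Write $\operatorname{sgn}X$ for $X$ with its nonzero singular values replaced by ones. The choice $Z=\operatorname{sgn}(P_{\breve{\mathrm U}^\perp}HP_{\breve{\mathrm V}^\perp})$ has $Z'=Z$ and gives (6).

A unit vector $z\perp\mathrm U$ has $\|P_{\widetilde{\mathrm U}}z\|\le\sin u$, so

$$
\|A^{-1}z\|^2\le1+(\lambda^{-2}-1)\sin^2u=\frac1{1-b_L^2}.
$$

The analogous bound holds for $B$. Hence (12) applies to $Z=(1-b^2)\operatorname{sgn}(\mathcal P_{\mathrm T^\perp}H)$. Together with $\|\mathcal P_{\mathrm T^\perp}G\|\le b^2$, this gives (7). ∎

## Appendix B: Proof of Lemma 4

We use the matrix Bernstein inequality [20, Theorem 1.6]. Let $Z_k$ be finitely many independent, centered $n_1\times n_2$ random matrices with $\|Z_k\|\le R$. If both $\|\sum_k\mathbb EZ_kZ_k^*\|$ and $\|\sum_k\mathbb EZ_k^*Z_k\|$ are at most $S$, then for $t\ge0$,

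$$
\Pr\Big[\Big\|\sum_kZ_k\Big\|\ge t\Big]\le(n_1+n_2)\exp\Big(\frac{-t^2/2}{S+Rt/3}\Big).
$$

Call a fixed family of matrices $F_{ij}$, of common size at most $n^2\times n^2$, *admissible* if

$$
\|F_{ij}\|\le\sigma_{ij},\qquad\sum_{i,j}\frac{F_{ij}F_{ij}^*}{\sigma_{ij}}\preceq I,\qquad\sum_{i,j}\frac{F_{ij}^*F_{ij}}{\sigma_{ij}}\preceq I.
$$

The $\xi_{ij}$ are centered, and both $|\xi_{ij}|$ and $\mathbb E\xi_{ij}^2$ are at most $1/q_{ij}$. For an admissible family we may therefore take $R=S=1/(c\log n)$, which yields

$$
\Pr\Big[\Big\|\sum_{i,j}\xi_{ij}F_{ij}\Big\|\ge\frac1{24}\Big]\le2n^{2-c/1168}\le n^{-26}. \tag{13}
$$

*(a)* We may assume $N(D)=1/3$. Put

$$
W=\mathcal P_{\mathrm T}D=DP_{\mathrm V}+P_{\mathrm U}DP_{\mathrm V^\perp}=DP_{\mathrm V}+P_{\mathrm U}D-P_{\mathrm U}DP_{\mathrm V}.
$$

In the two-term expression, the $i$th row of each term has norm at most $x_i/3$. In the three-term expression, the $(i,j)$ entry of each term has magnitude at most $x_iy_j/3$; for instance, $|e_i^*DP_{\mathrm V}e_j|\le\|e_i^*DP_{\mathrm V}\|\,\|P_{\mathrm V}e_j\|$. Treating columns like rows, we obtain

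$$
\|e_i^*W\|\le x_i,\qquad\|We_j\|\le y_j,\qquad|W_{ij}|\le x_iy_j. \tag{14}
$$

Each of the $2n+1$ quantities in $N(\mathcal EW)$ is now the norm of a sum as in (13).

- For $\|\mathcal EW\|$, take $F_{ij}=W_{ij}e_ie_j^*$. Then $\|F_{ij}\|\le x_iy_j\le\sigma_{ij}$. The two sums are diagonal, with entries $\sum_jW_{ij}^2/\sigma_{ij}$ and $\sum_iW_{ij}^2/\sigma_{ij}$, which are at most $1$ by (14).
- For $\|e_i^*(\mathcal EW)P_{\mathrm V}\|/x_i$, take $F_{ij}=W_{ij}e_j^*P_{\mathrm V}/x_i$, and $F_{i'j}=0$ for $i'\ne i$. Then $\|F_{ij}\|\le y_j^2\le\sigma_{ij}$ and $\sum_j\|F_{ij}\|^2/\sigma_{ij}\le\sum_jW_{ij}^2/x_i^2\le1$. Columns are symmetric.

Thus $N(\mathcal EW)\le1/24=N(D)/8$, except with probability $(2n+1)n^{-26}\le n^{-23}$.

*(b)* Regard $\phi_{ij}=\mathcal P_{\mathrm T}(e_ie_j^*)$ as a vector in $\mathbb R^{n^2}$. We have $\|\phi_{ij}\|^2\le\|P_{\mathrm U}e_i\|^2+\|P_{\mathrm V}e_j\|^2\le\sigma_{ij}$ and $\sum\phi_{ij}\phi_{ij}^*=\mathcal P_{\mathrm T}$. So $F_{ij}=\phi_{ij}\phi_{ij}^*$ is admissible, and (13) bounds $\sum\xi_{ij}F_{ij}=\mathcal P_{\mathrm T}\mathcal E\mathcal P_{\mathrm T}$.

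*(c)* Let $J=\{(i,j):q_{ij}\ge1/n\}$. The family in (b) remains admissible when its members outside $J$ are replaced by zero. Except with probability $n^{-26}$, every $Z\in\mathrm T$ therefore satisfies

$$
\sum_{J\cap\Gamma}\frac{Z_{ij}^2}{q_{ij}}\ge\sum_JZ_{ij}^2-\frac{\|Z\|_F^2}{24}.
$$

It remains to show that $\sum_JZ_{ij}^2\ge\frac34\|Z\|_F^2$. Let $\Pi$ and $\Pi'$ project onto the coordinates with $x_i^2<1/(16n)$ and $y_j^2<1/(16n)$, respectively. Every pair outside $J$ satisfies both conditions. Moreover $\|\Pi P_{\mathrm U}\|_F,\|P_{\mathrm V}\Pi'\|_F\le1/4$. Since $Z=P_{\mathrm U}Z+P_{\mathrm U^\perp}ZP_{\mathrm V}$, we get $\|\Pi Z\Pi'\|_F\le\|Z\|_F/2$, as required. ∎

## Appendix C: Proof of Lemma 5 (Constructing the Dual Certificate)

Generate $\Omega$ as the union of $K$ independent batches with probabilities $q_{ij}=1-(1-p_{ij})^{1/K}\ge p_{ij}/K$. By (9), Lemma 4 applies to their operators $\mathcal E_1,\dots,\mathcal E_K$. Define

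$$
D_0=G,\qquad D_k=\mathcal E_k\mathcal P_{\mathrm T}D_{k-1},\qquad\Lambda=\sum_{k=1}^K(\mathcal P_{\mathrm T}D_{k-1}-D_k).
$$

The $k$th summand vanishes outside the $k$th batch, so $\Lambda$ is supported on $\Omega$. Also,

$$
\mathcal P_{\mathrm T}(G-\Lambda)=\mathcal P_{\mathrm T}D_K,\qquad\mathcal P_{\mathrm T^\perp}\Lambda=-\sum_{k=1}^K\mathcal P_{\mathrm T^\perp}D_k.
$$

The matrix $D_{k-1}$ is independent of $\mathcal E_k$. Except with probability $2Kn^{-23}\le2n^{-22}$, parts (a) and (b) of Lemma 4 hold at every step, and then

$$
\|D_k\|\le N(D_k)\le8^{-k},\qquad\|\mathcal P_{\mathrm T}D_K\|_F\le8^{-K}\alpha\sqrt r\le\frac1{18\sqrt n}.
$$

These give the first two claims. The third follows from $\|\Lambda\|_F\le\|G\|_F+\frac1{18\sqrt n}+\frac{\sqrt n}7\le2\sqrt n$. ∎

## Appendix D: The Square Root Cannot Be Kept

Let $z=(1,\dots,1)^*/\sqrt n$, $M=zz^*$, and $\varepsilon=0$. Let $z'$ be the normalized component of $e_1$ orthogonal to $z$. Take

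$$
\tilde z=z\cos u+z'\sin u,\qquad\sin u=\tfrac1{50},\qquad\widetilde{\mathrm U}=\widetilde{\mathrm V}=\operatorname{span}(\tilde z),\qquad\lambda=\tfrac12,\quad\rho=1.
$$

Then $r=\eta=1$, $\breve\eta=n/2$, $\beta\le6$, and $b_L+b_R\le1/25$. With $\sqrt{\breve\eta/\eta}$ in (5), the choice $p=n^{-1/3}$ meets all hypotheses of [1, Theorem 2] for large $n$. That statement would give $\widehat M=M$ with probability tending to one.

Obtain $g$ from $z$ by zeroing the coordinates $j$ with $(1,j)\in\Omega$. For $t\ge0$, the matrix $M+te_1g^*$ is feasible, and

$$
f(M+te_1g^*)\le\|A(z+te_1)\|+t\|z-g\|,
$$

with equality at $t=0$. The derivative of the right side at $t=0$ is

$$
\frac{\langle A^2z,e_1\rangle}{\|Az\|}+\|z-g\|.
$$

Since $A^2z=z-\frac34(\cos u)\tilde z$, the inner product tends to $-\frac34\cos u\sin u<-\frac1{100}$ as $n\to\infty$. Also $\|Az\|\le1$ and $\mathbb E\|z-g\|^2=p$. Whenever $p\to0$, the derivative is therefore negative with probability tending to one, and $M$ does not solve Program (1). The same example rules out every power of $\breve\eta/\eta$ below the first in (5). ∎
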